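# Capacity and Change Intolerance in Spanning Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wired spanning forest is **change intolerant** if, for each edge, the other edges almost surely reveal whether it is present. We show that on an arbitrary transient network, this happens if and only if the trace of the random walk almost surely has infinite capacity. We also compute the conditional probability of an edge given all the others, and deduce necessary and sufficient conditions for essential insertion and deletion tolerance. This extends a theorem of Heicklen and Lyons on spherically symmetric trees.

## §1. Introduction

Many arguments in percolation theory rest on the freedom to insert or delete an edge. Uniform spanning forests are limits of measures with a fixed number of edges, so one expects them to lack this freedom. Heicklen and Lyons (2003) discovered that the wired forest sometimes has it, and they determined when on spherically symmetric trees. We treat every network.

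A **network** is an infinite, connected, locally finite graph $G=(V,E)$ with positive conductances $C(e)$. We write $C(x)$ for the total conductance at a vertex $x$. Exhaust $V$ by finite sets $V_n$, and form $G_n$ by identifying $V\setminus V_n$ to one vertex $\partial$. Choose a spanning tree of $G_n$ with probability proportional to the product of its conductances. The limit law is the **wired spanning forest** $\mathsf{WSF}$; omitting $\partial$ gives the **free spanning forest** $\mathsf{FSF}$. See Pemantle (1991) and Benjamini, Lyons, Peres, and Schramm (2001), cited below as [BLPS].

Let $F$ have law $\mathsf{WSF}$. When $G$ is transient, the orientations toward $\partial$ also converge, so each vertex has one outgoing edge in $F$. The **future** of $v$ is the ray obtained by following these edges from $v$. The **past** of $v$ is the set of vertices whose future contains $v$.

For an edge $e$, put
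$$p_e:=\mathbf P\big[e\in F \bigm| F\setminus e\big],$$
where we condition on the unoriented edges other than $e$. The forest is **change intolerant** if $p_e\in\{0,1\}$ a.s. for all $e$, and **insertion tolerant** if $p_e>0$ a.s. for all $e$. It is **essentially deletion tolerant** if, for all $e$, we have $p_e<1$ a.s. on the event that both endpoints of $e$ lie in infinite components of $F\setminus e$.

An edge that closes a cycle can never be inserted. We therefore call the forest **essentially insertion tolerant** if, for all $e$, we have $p_e>0$ a.s. on the event that the endpoints of $e$ lie in different components of $F\setminus e$. On a tree, this is the same as insertion tolerance. Both "essential" properties may hold vacuously. The weaker properties of Hutchcroft (2016) and Timár (2018), in which an insertion may be compensated by a deletion, are not our subject.

The following two cases are due to Heicklen and Lyons.

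**Example 1.1.** If $F$ has finitely many trees, or if every tree has one end, then $\mathsf{WSF}$ is change intolerant. This covers all recurrent networks.

**Example 1.2.** Let $T$ be a transient spherically symmetric tree with levels $T_n$ and resistance $r_n$ on the edges entering $T_n$. Put $L_n:=\sum_{k>n}r_k/|T_k|$. If
$$\sum_{n\ge1}\frac{r_n}{|T_n|^2L_nL_{n-1}}\tag{1.1}$$
diverges, then $\mathsf{WSF}$ is change intolerant. If it converges, then $\mathsf{WSF}$ is insertion tolerant and, provided $T$ has bounded degree, essentially deletion tolerant.

Our theorem needs two notions from potential theory. Let $X$ be the network random walk, with law $P_x$ when started at $x$. The **equilibrium measure** of a finite set $D\subset V$ is
$$\pi_D(x):=C(x)\,P_x[X_n\notin D\text{ for all }n\ge1]\qquad(x\in D).$$
Its total is the **capacity** $\operatorname{Cap}(D)$. The capacity of an infinite set is the supremum of the capacities of its finite subsets. The **mass** of a random set $\tau\subset V$ is
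$$m(\tau):=\lim_{D\uparrow V}\pi_D(\tau)\in[0,\infty],$$
provided this limit exists in probability along every exhaustion. We shall see that it exists for the tree and the past of each vertex.

**Theorem 1.3.** *Let $G$ be any transient network.*

(i) *$\mathsf{WSF}$ is change intolerant iff the trace of the random walk has infinite capacity a.s.*

(ii) *$\mathsf{WSF}$ is essentially insertion tolerant iff two independent random walks, started at any two vertices, a.s. intersect on the event that both traces have infinite capacity.*

(iii) *$\mathsf{WSF}$ is essentially deletion tolerant iff a.s. every infinite past has positive mass.*

The starting vertex in (i) is irrelevant, since $x\mapsto P_x[\operatorname{Cap}(X)<\infty]$ is harmonic. The theorem comes from an exact formula.

**Theorem 1.4.** *Let $G$ be transient. The tree and the past of each vertex have masses. Almost surely, the tree of $v$ has positive mass, and this mass is finite iff the future of $v$ has finite capacity. If $e=[x,y]$ and $\tau_x,\tau_y$ are the components of $x,y$ in $F\setminus e$, then these have masses, and a.s.*
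$$\frac{p_e}{1-p_e}=\begin{cases}C(e)\Big(\dfrac1{m(\tau_x)}+\dfrac1{m(\tau_y)}\Big)&\text{if }\tau_x\ne\tau_y,\\[2mm]0&\text{if }\tau_x=\tau_y.\end{cases}\tag{1.2}$$

In Example 1.2, the capacity of each ray from the root turns out to be $1/L_0$ plus the sum (1.1). On any network, the trace has finite capacity if $\sum_nC(X_n)<\infty$. In the opposite direction, we obtain the following, which answers the question of Heicklen and Lyons about $T\times\mathbb Z$.

**Corollary 1.5.** *On the Cartesian product of any two infinite, connected, locally finite graphs, with unit conductances, $\mathsf{WSF}$ is change intolerant.*

Condition (iii) of Theorem 1.3 refers to the forest, and we do not have a version in terms of the walk alone on general networks. Such a version would have to decide whether all trees have one end, because that is what (iii) says in the change-intolerant case. On trees, we do give deterministic criteria for all three properties (Theorem 4.1). These show that the degree bound in Example 1.2 is unnecessary.

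In §2 we express $p_e$ through an effective-conductance martingale. This martingale goes back to Morris (2003) and Lyons, Morris, and Schramm (2008). It was used as a likelihood ratio by Heicklen and Lyons on trees, and by Cao, Li, and Yu (2026) on certain layered networks. In §3 we identify its limit and prove the results above. Rays of finite capacity appeared earlier in the study of ends by Hutchcroft (2018). Trees are treated in §4. In §5 we show that change intolerance forces $\mathsf{FSF}$ and $\mathsf{WSF}$ to be equal or mutually singular.

## §2. Reduction to a Martingale

Assume that $G$ is transient. Write $\sigma_A$ for the hitting time of $A$. For $J\subset V$, let
$$g_J(x,y):=C(y)^{-1}\sum_nP_x[X_n=y,\ n<\sigma_J].$$
This function is symmetric. For finite $A$, decomposing at the last visit to $A$ gives
$$\sum_yg_J(x,y)\pi_A(y)=P_x[X\text{ visits }A,\text{ and its last visit to }A\text{ precedes }\sigma_J].\tag{2.1}$$
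Taking $J=\emptyset$ and using symmetry, we get, for finite $D$ and arbitrary $A$,
$$\operatorname{Cap}(A\cap D)\le\sum_x\pi_D(x)P_x[\sigma_A<\infty]\le\operatorname{Cap}(A).\tag{2.2}$$

Capacity is monotone and subadditive. For finite $A$, it is the infimum of the Dirichlet energy $\sum_eC(e)\,df(e)^2$ over finitely supported $f$ that equal 1 on $A$. Also,
$$\operatorname{Cap}(D)\to\infty\quad\text{as }D\uparrow V.\tag{2.3}$$
Indeed, fix a unit flow of finite energy from a vertex to infinity. Once $D$ contains that vertex, $1/\operatorname{Cap}(D)$ is at most the energy of the flow on the edges not inside $D$. See Lyons and Peres (2016) for this background.

For finite $A$, define $\mathsf{WSF}^A$ like $\mathsf{WSF}$, but with $A$ also wired to $\partial$. Write $\mathbf E^v$ for expectation under $\mathsf{WSF}^v:=\mathsf{WSF}^{\{v\}}$. The notation $x\leftrightarrow y$ means that $x$ and $y$ are joined by present edges of $G$; connections through the wiring do not count. Let $\tau(v):=\{x:x\leftrightarrow v\}$.

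We generate $\mathsf{WSF}^A$ by **Wilson's algorithm** ([BLPS], Theorem 5.1). Begin with $A$ and take the vertices in any order. From each, run an independent walk until it hits the part already built, or forever if it never does, and add its loop erasure. For $A=\emptyset$, this gives the oriented forest, whose law does not depend on the order.

We also use Theorem 1.1 of Lyons, Peres, and Schramm (2003). For independent transient network walks $X$ and $Y$, with $\mathsf{LE}$ denoting loop erasure,
$$|X\cap Y|=\infty\quad\Longrightarrow\quad|\mathsf{LE}(X)\cap Y|=\infty\qquad\text{a.s.}\tag{2.4}$$

**Lemma 2.1.** *Under $\mathsf{WSF}$ or $\mathsf{WSF}^v$, consider an event that depends on finitely many oriented edges and finitely many relations $x\leftrightarrow y$. Its probability is the limit of the corresponding probabilities in $G_n$.*

*Proof.* Run Wilson's algorithm from the finitely many relevant vertices, with the same walks in $G$ and in $G_n$. We claim that a.s., for large $n$, each finite branch in $G$ is also the branch in $G_n$, while each infinite branch is replaced by the loop erasure of the same walk stopped at $\partial$. On any given finite set, the latter agrees with the infinite branch for large $n$, so the claim suffices.

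Argue by induction on the branches. A walk that is stopped in $G$ sees only a finite set, on which the earlier branches eventually agree. A walk that is never stopped avoids the earlier infinite branches. By (2.4), it meets the walks that produced them in a finite set. On that set too, the earlier branches eventually agree. ∎

For finite $K\subset E$, finite nonempty $A\subset V$, and any $\omega\subset E$, define
$$c_K(A,\omega):=\inf\Big\{\sum_{e\notin K}C(e)\,df(e)^2:\ f\text{ finitely supported},\ f|_A=1,\ df=0\text{ on }\omega\cap K\Big\}.$$
This is the capacity of $A$ after the edges of $K\cap\omega$ are contracted and those of $K\setminus\omega$ are deleted. It is finite and increasing in $\omega$. Let $[\omega]_K$ be the set of configurations that agree with $\omega$ on $K$.

**Lemma 2.2.** *For all $v$, $K$, and $\omega$,*
$$\operatorname{Cap}(v)\,\mathsf{WSF}([\omega]_K)=c_K(v,\omega)\,\mathsf{WSF}^v([\omega]_K).$$

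*Proof.* Let $Z(\Gamma)$ be the total weight of the spanning trees of a finite network $\Gamma$. Kirchhoff's formula says that
$$Z(\Gamma)=\mathcal C_\Gamma(v,\partial)\,Z(\Gamma/\{v,\partial\}),\tag{2.5}$$
where $\mathcal C_\Gamma$ is effective conductance. It holds for disconnected $\Gamma$ as well.

If $\omega\cap K$ contains a cycle, both sides of the lemma vanish. Otherwise, apply (2.5) to $G_n$ and to its minor obtained by contracting $K\cap\omega$ and deleting $K\setminus\omega$. Divide the two identities and let $n\to\infty$. ∎

Fix finite sets $K_n\uparrow E$ and put
$$c(v,\omega):=\limsup_nc_{K_n}(v,\omega).$$
This function is increasing in $\omega$. By Lemma 2.2, $c_{K_n}(v,\cdot)/\operatorname{Cap}(v)$ is a likelihood-ratio martingale under $\mathsf{WSF}^v$. The Lebesgue decomposition for such martingales (Durrett 2019, Theorem 4.3.5) shows that the limit exists in $[0,\infty]$ a.s. under both measures, and that
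$$\operatorname{Cap}(v)\,d\mathsf{WSF}=c(v,\cdot)\,d\mathsf{WSF}^v\quad\text{on }\{c(v,\cdot)<\infty\}.\tag{2.6}$$
Moreover, $c(v,\cdot)<\infty$ a.s. under $\mathsf{WSF}^v$, and $c(v,\cdot)>0$ a.s. under $\mathsf{WSF}$.

Write $x\to y$ for the event that $e=[x,y]$ is the outgoing edge of $x$ in $F$.

**Lemma 2.3.** *For every event $\mathcal A$,*
$$\mathbf P[x\to y,\ F\setminus e\in\mathcal A]=\frac{C(e)}{\operatorname{Cap}(x)}\,\mathsf{WSF}^x[\mathcal A,\ x\not\leftrightarrow y].$$

*Proof.* In $G_n$, removing $e$ is a bijection from spanning trees with $x\to y$ to two-component spanning forests that separate $x$ from both $y$ and $\partial$. It divides weights by $C(e)$. Thus (2.5) gives the identity in $G_n$. Lemma 2.1 gives it in $G$ for cylinder events, which suffices. ∎

**Proposition 2.4.** *Formula (1.2) holds with $c(x,F\setminus e)$ and $c(y,F\setminus e)$ in place of $m(\tau_x)$ and $m(\tau_y)$. On the event $x\to y$, a.s. $p_e=1$ iff $c(x,F\setminus e)=0$.*

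*Proof.* Let $\lambda_0$ and $\lambda_1$ be the subprobability laws of $F\setminus e$ on $\{e\notin F\}$ and on $\{e\in F\}$. Then $p_e=d\lambda_1/d(\lambda_0+\lambda_1)$. On $\Omega_e:=\{\omega:x\not\leftrightarrow y\}$, we have $\lambda_0=\mathsf{WSF}$.

By Lemma 2.3 and (2.6), the law of $F\setminus e$ on $\{x\to y\}$ is
$$\frac{C(e)}{c(x,\cdot)}\,\mathbf 1_{\Omega_e}\,\lambda_0$$
plus a measure carried by the $\lambda_0$-null set $\Omega_e\cap\{c(x,\cdot)=0\}$. This proves the second assertion. Adding the corresponding expression for $\{y\to x\}$ proves the first. ∎

## §3. Capacity and Mass

Fix $v$ and let $\gamma$ be its future. We first determine when $c(v,F)$ is finite.

**Lemma 3.1.** $\mathbf E[c(v,F)\mid\gamma]\le\operatorname{Cap}(\gamma)$ *a.s.*

*Proof.* Start Wilson's algorithm at $v$ and condition on $\gamma$. Fix a finite set $K$ of edges, and treat their endpoints next. Let $A_k$ be the first $k$ vertices of $\gamma$. Use the same walks, with initial set $A_k$ instead of $\gamma$, to generate $F_k$ with law $\mathsf{WSF}^{A_k}$.

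Each of the finitely many walks from endpoints of $K$ either hits the existing forest at a finite time or never does. By induction, these walks are stopped at the same times in both constructions when $k$ is large. Hence $F_k\cap K=(F\setminus\gamma)\cap K$ for large $k$.

Once $A_k$ contains all the endpoints of $K$ that lie on $\gamma$, it follows that
$$c_K(v,F)\le c_K(A_k,F_k).$$
Summing Lemma 2.2 over cylinders in the network $G/A_k$ shows that the right side has mean $\operatorname{Cap}(A_k)\le\operatorname{Cap}(\gamma)$. Apply Fatou's lemma, first as $k\to\infty$ and then along $K=K_n$. ∎

For the converse, let $D\ni v$ be finite and put
$$N_D:=\pi_D(\tau(v)).$$
By Wilson's algorithm, $\mathsf{WSF}^v[x\leftrightarrow v]=P_x[\sigma_v<\infty]$. Thus (2.2) gives
$$\mathbf E^vN_D=\operatorname{Cap}(v).\tag{3.1}$$
The next lemma shows that under $\mathsf{WSF}$, the variable $N_D$ is large whenever $\gamma$ has large capacity in $D$.

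**Lemma 3.2.** *For every $M>0$,*
$$\mathbf E\big[\exp(-N_D);\ \operatorname{Cap}(\gamma\cap D)\ge M\big]\le2/\sqrt M.$$

*Proof.* Independently of $F$, let $S\subset D$ contain each $x$ independently with probability $1-\exp(-\pi_D(x))$. Let $B$ be the event that $S\cap\tau(v)=\emptyset$. Then $\mathbf P[B\mid F]=\exp(-N_D)$.

Run Wilson's algorithm first from the vertices of $S$, and let $J$ be the vertex set produced. Next run a walk $X$ from $v$. The event $B$ occurs exactly when $X$ never visits $J$, and then $\gamma=\mathsf{LE}(X)$. On $B$, given $J$ and $X$, a further vertex $x$ joins $\tau(v)$ with probability $P_x[\sigma_\gamma<\sigma_J]$.

Put $u(y):=P_y[\sigma_J=\infty]$ and $A:=\gamma\cap D$. On $B$, two applications of (2.1) give
$$\begin{aligned}\sum_x\pi_D(x)P_x[\sigma_\gamma<\sigma_J]&\ge\sum_{x,y}\pi_D(x)\,g_J(x,y)\,\pi_A(y)\\&\ge\sum_y\pi_A(y)\,u(y)\ \ge\ \operatorname{Cap}(A)\inf_nu(X_n).\end{aligned}$$
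Consequently,
$$\mathbf E\Big[\mathbf 1_B\operatorname{Cap}(\gamma\cap D)\inf_nu(X_n)\Big]\le\mathbf E[N_D\mathbf 1_B]=\mathbf E[N_D\exp(-N_D)]\le1.$$

Let $\delta>0$. The strong Markov property at the first time that $u(X_n)<\delta$ gives $\mathbf P[B,\ \inf_nu(X_n)<\delta]\le\delta$. Therefore
$$\mathbf P[B,\ \operatorname{Cap}(\gamma\cap D)\ge M]\le\delta+\frac1{\delta M}.$$
Take $\delta=M^{-1/2}$. ∎

**Proposition 3.3.** *Almost surely, $c(v,F)<\infty$ iff $\operatorname{Cap}(\gamma)<\infty$.*

*Proof.* Lemma 3.1 gives the "if" part. By (3.1), the family $N_D$ is tight under $\mathsf{WSF}^v$. By (2.6), it is therefore tight under the restriction of $\mathsf{WSF}$ to $\{c(v,\cdot)<\infty\}$. But Lemma 3.2 shows that $N_D\to\infty$ in probability on $\{\operatorname{Cap}(\gamma)=\infty\}$ as $D\uparrow V$. These two events thus have null intersection. ∎

We next show that $c$ is the mass. Write $S\not\leftrightarrow v$ for $S\cap\tau(v)=\emptyset$.

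**Lemma 3.4.** *If the event $\mathcal A$ depends only on edges with both endpoints in $D$, then*
$$\mathbf E^v[N_D;\mathcal A]=\operatorname{Cap}(v)\,\mathsf{WSF}(\mathcal A).\tag{3.2}$$
*For every finite $S\subset V$,*
$$\mathbf E^v[N_D;\ S\not\leftrightarrow v]\ge\operatorname{Cap}(v)\,\mathsf{WSF}[S\not\leftrightarrow v].\tag{3.3}$$

*Proof.* We work in $G_n$, with walks killed at $\partial$. The equilibrium measures converge as $n\to\infty$, so Lemma 2.1 allows us to pass to the limit.

Condition on the set $K$ of edges inside $D$. Contracting or deleting these edges leaves the equilibrium measure of $D$ unchanged, apart from identification of vertices. Hence (3.1), applied in the resulting minor, shows that the conditional mean of $N_D$ is $c_K(v,\cdot)$. If $v$ is cut off from $\partial$ in the minor, both quantities are zero. Now (3.2) follows from the finite version of Lemma 2.2.

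For (3.3), let $j$ range over the possible unions of the tree paths from $S$ to $\partial$ that do not contain $v$. Under $\mathsf{WSF}^v$, the events $\{j\subset F\}$ partition $\{S\not\leftrightarrow v\}$. Under $\mathsf{WSF}$, they are disjoint and cover that event. Applying (2.5) to $G_n$ and $G_n/j$ gives
$$\operatorname{Cap}(v)\,\mathsf{WSF}[j\subset F]=\frac{\mathsf{WSF}^v[j\subset F]}{g_j(v,v)}.$$
By Wilson's algorithm,
$$\mathbf E^v[N_D\mid j\subset F]=\sum_x\pi_D(x)\frac{g_j(x,v)}{g_j(v,v)}.$$
By (2.1), $\sum_x\pi_D(x)g_j(x,v)$ is at least the probability that a walk from $v$ first hits $j$ at $\partial$. That probability equals $\mathsf{WSF}[S\not\leftrightarrow v\mid j\subset F]$. Multiply by $\mathsf{WSF}^v[j\subset F]/g_j(v,v)$ and sum over $j$. ∎

**Proposition 3.5.** *As $D\uparrow V$, we have $N_D\to c(v,F)$ in probability, both under $\mathsf{WSF}^v$ and under $\mathsf{WSF}$.*

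*Proof.* Write $c:=c(v,F)$. Average (3.3) over the random set $S$ from Lemma 3.2, and use (2.6). This gives
$$\mathbf E^v[N_D\exp(-N_D)]\ge\operatorname{Cap}(v)\,\mathbf E[\exp(-N_D)]\ge\mathbf E^v[c\exp(-N_D)].\tag{3.4}$$

Under $\mathsf{WSF}^v$, the pairs $(F,N_D)$ are tight by (3.1). Let $(F,N)$ be a subsequential limit in law, and use $\mathbb E$ for its expectation. The law of $F$ is fixed, so approximation by cylinder functions shows that, along the subsequence,
$$\mathbf E^v[\phi(F)\psi(N_D)]\to\mathbb E[\phi(F)\psi(N)]\tag{3.5}$$
for all integrable $\phi$ and bounded continuous $\psi$. Thus (3.4) yields
$$\mathbb E[(N-c)\exp(-N)]\ge0.$$

By (3.2) and Fatou's lemma, $\mathbb E[N;F\in\mathcal A]\le\operatorname{Cap}(v)\mathsf{WSF}(\mathcal A)$ for cylinder events, and hence for all events. With (2.6), this gives $\mathbb E[N\mid F]\le c$. So $\mathbb E[(N-c)\exp(-c)]\le0$. Subtracting, we obtain
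$$\mathbb E\big[(N-c)\big(\exp(-N)-\exp(-c)\big)\big]\ge0.$$
The integrand is negative unless $N=c$. Therefore $N=c$ a.s. By (3.5), $\exp(-N_D)\to\exp(-c)$ in $L^2(\mathsf{WSF}^v)$.

Under $\mathsf{WSF}$, convergence on $\{c<\infty\}$ follows by absolute continuity. On $\{c=\infty\}$, it follows from Proposition 3.3 and Lemma 3.2. ∎

*Proof of Theorem 1.4.* The assertions about trees follow from (2.6) and Propositions 3.3 and 3.5.

On $\{x\to y\}$, the past of $x$ is $\tau_x$. By Lemma 2.3, the law of $F\setminus e$ on this event is absolutely continuous with respect to $\mathsf{WSF}^x$. Hence
$$m(\tau_x)=c(x,F\setminus e)<\infty\quad\text{a.s. on }\{x\to y\}.\tag{3.6}$$
The mass of $\tau_y$ then exists by subtraction.

On $\{p_e<1\}$, the law of $F\setminus e$ is absolutely continuous with respect to $\mathsf{WSF}$. So Proposition 3.5 turns Proposition 2.4 into (1.2). On $\{p_e=1\}$, a.s. $e\in F$. Proposition 2.4 and (3.6) show that one of the two masses vanishes, so both sides of (1.2) are infinite. ∎

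It remains to pass from the loop-erased walk to the walk itself. Hutchcroft and Sousi (2023, Theorem 3.1) compared their expected capacities. We need an almost sure statement. The symmetry argument below is that of Lyons, Peres, and Schramm (2003); we combine it with a maximal inequality.

**Lemma 3.6.** *Almost surely, $\operatorname{Cap}(X)<\infty$ iff $\operatorname{Cap}(\mathsf{LE}(X))<\infty$.*

*Proof.* One direction is monotonicity. For the other, write $\gamma:=\mathsf{LE}(X)$. Fix an event $Q$ determined by $X[0,k_0]$, a finite set $D$, and $t>0$. Independently of $X$, start a Poisson number of independent walks from each $x\in D$, with mean $t\pi_D(x)$. Call these walks $Y^i$. By (2.2), the probability that some $Y^i$ hits a given set $A$ lies between
$$1-\exp(-t\operatorname{Cap}(A\cap D))\quad\text{and}\quad1-\exp(-t\operatorname{Cap}(A)).$$

Let $B$ be the event that $Q$ occurs and some $Y^i$ hits $\gamma$. Let $\mathcal G_{k,l}$ be generated by $X[0,k]$ and all the paths $Y^i[0,l]$. Doob's inequality in each of the two independent filtrations gives the inequality of Cairoli (1970):
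$$\mathbf E\Big[\sup_{k,l}\mathbf P[B\mid\mathcal G_{k,l}]^2\Big]\le16\,\mathbf P[B].$$

Suppose that $Q$ occurs and $X_k=Y^i_l$, with $k\ge k_0$. Let $\ell:=\mathsf{LE}(X[0,k])$. Let $s$ be the least index with $\ell_s\in X[k,\infty)$, and let $s'$ be the least index with $\ell_{s'}\in Y^i[l,\infty)$. Given $\mathcal G_{k,l}$, these indices are i.i.d. The path $\ell[0,s]$ is an initial segment of $\gamma$, so $s'\le s$ implies $B$. Hence $\mathbf P[B\mid\mathcal G_{k,l}]\ge1/2$. It follows that
$$\mathbf P\big[Q,\ \text{some }Y^i\text{ hits }X[k_0,\infty)\big]\le64\,\mathbf P[B].$$

Let $D\uparrow V$ and then $t\downarrow0$. We obtain
$$\mathbf P[Q,\ \operatorname{Cap}(X)=\infty]\le64\,\mathbf P[Q,\ \operatorname{Cap}(\gamma)=\infty].$$
By the monotone class theorem, this holds for every event $Q$ determined by $X$. Take $Q=\{\operatorname{Cap}(\gamma)<\infty\}$. ∎

*Proof of Theorem 1.3.* Note first that $p_e>0$ a.s. on $\{e\in F\}$ and $p_e<1$ a.s. on $\{e\notin F\}$.

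(i) Change intolerance is equivalent to $p_e=0$ a.s. on $\{e\notin F\}$, for each $e$. If the trace has infinite capacity a.s., then all trees have infinite mass, by Lemma 3.6 and Theorem 1.4. So (1.2) gives change intolerance.

Otherwise, $\operatorname{Cap}(\gamma)<\infty$ with positive probability. On this event, (2.2) and (2.3) show that $P_w[\sigma_\gamma<\infty]<1$ for some vertex $w$. By Wilson's algorithm, with positive probability $\tau(v)$ has finite mass and is not all of $V$. Hence some fixed edge $e$ has positive probability of joining a tree of finite mass to a different tree. On that event, $e\notin F$ and $p_e>0$.

(ii) By (1.2), essential insertion tolerance fails iff, with positive probability, some edge $[x,y]$ joins two different trees of infinite mass.

Suppose that this happens. Run Wilson's algorithm with a walk $X$ from $x$ and then a walk $Y$ from $y$. With positive probability, both traces have infinite capacity and $Y$ avoids $\mathsf{LE}(X)$. By (2.4), $X\cap Y$ is then finite. The Markov property at a large fixed time provides two starting vertices for which the condition in (ii) fails.

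Conversely, suppose that walks from $v$ and $w$ have positive probability of being disjoint and having infinite capacities. By Lemma 3.6, with positive probability the future $\gamma$ of $v$ has infinite capacity and the following property: a walk from $w$ has positive probability of avoiding $\gamma$ and having infinite capacity.

Let $[y,x]$, with $x\in\gamma$, be the last edge of a shortest path from $w$ to $\gamma$. A walk from $y$ can reach $w$ without meeting $\gamma$, so $y$ has the same property as $w$. By countability, some fixed edge $[y,x]$ arises in this way with positive probability. Run Wilson's algorithm from $v$ and then from $y$. With positive probability, $x$ and $y$ lie in different trees of infinite mass.

(iii) On $\{x\to y\}$, the component $\tau_y$ is infinite and $\tau_x$ is the past of $x$. By Proposition 2.4 and (3.6), $p_e=1$ exactly when this past has mass zero. Every vertex has an outgoing edge, so the assertion follows. ∎

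*Proof of Corollary 1.5.* By Example 1.1, we may assume that the product is transient. We show that every infinite connected set $A$ has infinite capacity.

Root both factors, write $|\cdot|$ for distance to the root, and put
$$\Sigma_n:=\{(a,b):\max(|a|,|b|)=n\}.$$
Fix $a^*,b^*$ with $|a^*|=|b^*|=n$. If $(a,b)\in\Sigma_n$ and $|a|=n$, we can move $b$ to $b^*$ and then $a$ to $a^*$, using at most $4n$ steps within $\Sigma_n$. The case $|b|=n$ is symmetric. So any two vertices of $\Sigma_n$ are joined within $\Sigma_n$ by at most $8n$ edges.

Suppose that $\operatorname{Cap}(A)<M<\infty$. The set $\Sigma_n$ has the same capacity as $\bigcup_{k\le n}\Sigma_k$. By (2.3), there is $n_0\ge 1$ such that, for $n\ge n_0$, we have $\operatorname{Cap}(\Sigma_n)>4M$ and $A\cap\Sigma_n\ne\emptyset$.

Given $n_1$, choose a finitely supported $f$ of energy less than $M$ that equals 1 on $A\cap\bigcup_{n\le n_1}\Sigma_n$. For $n_0\le n\le n_1$, this function takes the value 1 on $\Sigma_n$. It also takes a value below $1/2$ there, since otherwise its energy would be at least $\operatorname{Cap}(\Sigma_n)/4$. Thus the edges within $\Sigma_n$ contribute at least $1/(32n)$ to the energy. This is impossible for large $n_1$. ∎

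## §4. Trees

Let $T$ be a network on a tree with root $o$. Following Heicklen and Lyons, we assume that $T$ is **fully transient**: deleting any edge leaves two transient components.

Write $\hat z$ for the parent of $z$, and $R(z)$ for the resistance of $[\hat z,z]$. Let $T^z$ be the subtree of descendants of $z$, and $\kappa(z)$ the capacity of $z$ in $T^z$. With $h(z):=P_z[\sigma_o<\infty]$, we have
$$h(z)/h(\hat z)=1/\big(1+R(z)\kappa(z)\big).$$

Identify each probability measure $\theta$ on the rays from $o$ with the unit flow $\theta(z):=\theta\{\xi:z\in\xi\}$. **Harmonic measure** $I$, the law of the future of $o$, is the unit current flow:
$$I(z)=\kappa(z)h(z)/\kappa(o).$$
Put $a(o):=1$ and $a(z):=1/h(z)-1/h(\hat z)>0$. Define
$$\langle\theta,\theta'\rangle:=\sum_za(z)\theta(z)\theta'(z),\qquad\mathcal E(\theta):=\langle\theta,\theta\rangle,\qquad U^\theta(\xi):=\sum_{n\ge0}a(\xi_n)\theta(\xi_n).$$
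Thus $\langle\theta,\theta'\rangle=\int U^\theta\,d\theta'$.

Adding $\xi_n$ to $\{\xi_0,\dots,\xi_{n-1}\}$ raises the capacity by $\kappa(\xi_n)-\kappa(\xi_n)/(1+R(\xi_n)\kappa(\xi_n))$. Therefore
$$\operatorname{Cap}(\xi)=\kappa(o)+\sum_{n\ge1}\frac{R(\xi_n)\kappa(\xi_n)^2}{1+R(\xi_n)\kappa(\xi_n)}=\kappa(o)\,U^I(\xi).\tag{4.1}$$
Let $\Delta$ be the set of rays on which this series diverges.

**Theorem 4.1.** *Let $T$ be a fully transient network on a tree.*

(i) *$\mathsf{WSF}$ is change intolerant iff $I(\Delta)=1$.*

(ii) *$\mathsf{WSF}$ is insertion tolerant iff $\Delta$ becomes $I$-null after at most one ray is removed.*

(iii) *$\mathsf{WSF}$ is essentially deletion tolerant iff*
$$\inf_{\theta\ll I}\mathcal E(\theta)=\inf_\theta\mathcal E(\theta),\tag{4.2}$$
*where $\theta$ ranges over probability measures on rays and the value $\infty$ is allowed.*

By Wilson's algorithm, under $\mathsf{WSF}^o$ the set $\tau(o)$ is the **cluster** of $o$ in the independent percolation that retains $[\hat z,z]$ with probability $h(z)/h(\hat z)$. Say that the cluster **survives** if it is infinite. For every compact set $\Lambda$ of rays, Lyons (1992) proved that
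$$\frac1{\mathcal E(\Lambda)}\le\mathbf P[\text{the cluster contains a ray of }\Lambda]\le\frac2{\mathcal E(\Lambda)},\tag{4.3}$$
where $\mathcal E(\Lambda)$ is the infimum of $\mathcal E(\theta)$ over probability measures on $\Lambda$.

Define the martingale limits
$$W^\theta:=\lim_n\sum_{z\in\tau(o),\,|z|=n}\frac{\theta(z)}{h(z)},\qquad W:=W^I.$$
For the relation between such limits and energy, see also Fan (1990). Expanding the square shows that $\theta\mapsto W^\theta$ extends to a linear isometry from signed flows of finite energy into $L^2$. The equilibrium measure of the ball of radius $n$ is $\kappa$ restricted to level $n$. So the cluster has mass $\kappa(o)W$.

*Proof of Theorem 4.1.* Part (i) follows from Theorem 1.3, Lemma 3.6, and (4.1).

(ii) The limiting end of a walk from any vertex has law absolutely continuous with respect to $I$. By Lemma 3.6, the trace has infinite capacity iff this end is in $\Delta$, a.s. If $I|_\Delta$ is carried by one ray, then any two traces of infinite capacity contain a tail of that ray, and so intersect.

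Otherwise, there are disjoint subtrees $T^x$ and $T^y$ that both carry positive $I|_\Delta$-measure. With positive probability, walks from $x$ and $y$ stay in these subtrees and converge to $\Delta$. Apply Theorem 1.3(ii).

(iii) Call $z$ **good** if its cluster in $T^z$ a.s. has positive mass when it survives. By Lemma 2.3, the past of $x$, given $x\to y$, is the percolation cluster rooted at $x$ with $[x,y]$ closed. Beyond a finite level, it consists of finitely many independent clusters in subtrees $T^z$. When $y=\hat x$, it is exactly the cluster in $T^x$.

So Theorem 1.3(iii) says that essential deletion tolerance holds iff all vertices other than $o$ are good. This implies that $o$ is good. Conversely, if $o$ is good, then so is every $z$, because with positive probability level $|z|$ of the cluster is $\{z\}$. It remains to show that (4.2) holds iff $W>0$ a.s. on survival.

*Sufficiency of (4.2).* If both infima are infinite, survival has probability zero by (4.3). Otherwise, let $\theta^*$ minimize $\mathcal E$. By the parallelogram law, $\theta^*$ is a limit in the energy norm of measures absolutely continuous with respect to $I$. Truncating their densities, we may take the densities to be bounded. A measure $\theta$ of density at most $M$ satisfies $W^\theta\le MW$. Hence $W^{\theta^*}=0$ a.s. on $\{W=0\}$.

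Let $s(z)$ be the probability that the cluster of $z$ in $T^z$ survives. Given that $z$ is in the cluster of $o$, let $q(z)$ be the probability that $T^z$ contributes positively to $W^{\theta^*}$. The flow $\theta^*$ is the current flow for the resistances $a(\cdot)$. So when $s(z)>0$, its restriction to $T^z$ is a positive multiple of the minimizing flow there. The second moment bound and (4.3), applied in $T^z$, give $q(z)\ge s(z)/2$.

Let $\mathcal F_n$ record the first $n$ levels of the cluster. With products over its $n$th level,
$$\mathbf P[W^{\theta^*}>0\mid\mathcal F_n]=1-\prod_z(1-q(z))\ge\frac12\Big(1-\prod_z(1-s(z))\Big)=\frac12\,\mathbf P[\text{survival}\mid\mathcal F_n].$$
The inequality uses concavity of $t\mapsto1-\prod_z(1-ts(z))$ on $[0,1]$. By Lévy's zero-one law, $W^{\theta^*}>0$ a.s. on survival. The same then holds for $W$.

*Necessity of (4.2).* Suppose that all vertices are good. If $I(B)>0$ and $U^I\le M$ on $B$, then
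$$\mathcal E\big(I(\cdot\mid B)\big)\le M/I(B).\tag{4.4}$$
So if the left side of (4.2) is infinite, then $I(\Delta)=1$. In that case $W=0$ a.s., by (2.6) and Proposition 3.3. Survival then has probability zero, and the right side is infinite by (4.3).

Now let the left side be $\mathcal E^*<\infty$. Let $\theta^*$ have least energy in the norm closure of the convex set $\{\theta\ll I:\mathcal E(\theta)<\infty\}$. Then $\mathcal E(\theta^*)=\mathcal E^*$, and $\langle\theta^*,\theta\rangle\ge\mathcal E^*$ for all $\theta$ in that set. By (4.4),
$$\Lambda:=\{\xi:U^{\theta^*}(\xi)\ge\mathcal E^*\}$$
contains $I$-almost every ray of finite capacity.

By (2.6) and Proposition 3.3, $\mathsf{WSF}^o$ restricted to $\{W>0\}$ is equivalent to the law of $F$ on the event that the future of $o$ has finite capacity. Hence the cluster a.s. contains a ray of $\Lambda$ when $W>0$. The same argument applies in every $T^z$, whose harmonic measure is the normalized restriction of $I$. Since all vertices are good, $\Lambda$ is a.s. dense among the rays of the cluster.

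We claim that $U^{\theta^*}$ is a.s. continuous on the rays of the cluster. Put $t_n:=\sum_{|z|>n}a(z)\theta^*(z)^2$. For $\epsilon>0$, the set
$$O_{n,\epsilon}:=\Big\{\xi:\sum_{k>n}a(\xi_k)\theta^*(\xi_k)>\epsilon\Big\}$$
is an increasing union of compact sets. By Cauchy–Schwarz, every probability measure $\theta$ on it satisfies $\epsilon^2\le t_n\mathcal E(\theta)$. By (4.3), the cluster contains a ray of $O_{n,\epsilon}$ with probability at most $2t_n/\epsilon^2$, which tends to zero. So the series defining $U^{\theta^*}$ a.s. converges uniformly on the rays of the cluster. This proves the claim.

Thus a.s. every ray of the cluster lies in $\Lambda$. By the lower bound in (4.3), a measure of finite energy cannot charge a compact set disjoint from $\Lambda$, and so is carried by $\Lambda$. Every probability measure $\theta$ of finite energy therefore satisfies $\langle\theta^*,\theta\rangle\ge\mathcal E^*$. Cauchy–Schwarz gives $\mathcal E(\theta)\ge\mathcal E^*$. ∎

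The exceptional ray in (ii) matters only when $I$ has an atom. This occurs, for instance, when a transient ray is attached to an insertion-tolerant spherically symmetric tree. There, the condition in Lemma 2.1(ii) of Heicklen and Lyons is sufficient but not necessary; their theorem uses only sufficiency.

**Corollary 4.2.** *On a fully transient spherically symmetric network, $\mathsf{WSF}$ is change intolerant iff (1.1) diverges, and insertion tolerant iff (1.1) converges. It is always essentially deletion tolerant, whatever the degrees.*

*Proof.* At level $n$, we have $\kappa=1/(|T_n|L_n)$ and $1+r_n\kappa=L_{n-1}/L_n$. So the series in (4.1) is (1.1). Harmonic measure is uniform on each level, so it is not a point mass. It also minimizes the contribution of each level to $\mathcal E$, which gives (4.2). ∎

The last assertion of this corollary can also be deduced from the work of Kersting (2020) on branching processes in varying environments. Without symmetry, it fails.

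**Example 4.3.** Take a ray $\xi$ with unit conductances. To each $\xi_k$, attach a copy of a fixed insertion-tolerant spherically symmetric tree, by an edge of conductance $2^{-k}$. Then $\kappa(\xi_k)\le2^{1-k}$, so $I(\{\xi\})=0$. Thus $I(\Delta)=0$, and $\mathsf{WSF}$ is insertion tolerant.

The probabilities that the edges of $\xi$ are closed are summable, as are the probabilities that the attaching edges are open. With positive probability, the cluster is therefore exactly $\xi$. Its mass is then $\lim_k\kappa(\xi_k)=0$. So $\mathsf{WSF}$ is not essentially deletion tolerant.

## §5. Singularity of Free and Wired Forests

Question 15.11 of [BLPS] asked whether $\mathsf{FSF}\perp\mathsf{WSF}$ whenever the two measures differ. Cao, Li, and Yu (2026) showed that the answer is no, and they report an independent counterexample by Shmalo (2026).

Cao, Li, and Yu also proved singularity when the forest has finitely many trees or finitely many excessive ends (ends beyond the first in each tree). Both counts are a.s. constant, by [BLPS] and Hutchcroft (2018). Inserting an edge between two trees changes either count when it is finite, so both hypotheses imply change intolerance. We show that change intolerance suffices.

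For a closed subspace $H\subset\ell^2(E)$, let $\mathbf P^H$ be the determinantal measure whose kernel is the orthogonal projection onto $H$. By Theorem 7.8 of [BLPS], $\mathsf{WSF}=\mathbf P^{H_0}$ and $\mathsf{FSF}=\mathbf P^{H_1}$ for certain subspaces $H_0\subseteq H_1$. We use two results of Lyons (2003, Theorem 7.1 and Proposition 10.3). If $H\subseteq H'$, then $\mathbf P^{H'}$ stochastically dominates $\mathbf P^H$. If $H$ has codimension one in $H'$, then there is a coupling in which the second sample is the first with exactly one element added.

**Theorem 5.1.** *Let $G$ be a transient network on which the trace of the random walk has infinite capacity a.s. Then $\mathsf{FSF}$ and $\mathsf{WSF}$ are equal or mutually singular.*

*Proof.* Let $\mathcal U$ be the set of configurations $\omega$ containing an edge $e=[x,y]$ such that
$$c(x,\omega\setminus e)=c(y,\omega\setminus e)=\infty.$$
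This event is increasing, because $c$ is increasing. By (3.6), $\mathsf{WSF}(\mathcal U)=0$.

Suppose that $H_0\ne H_1$. Choose $H\subseteq H_1$ containing $H_0$ with codimension one. By Lemma 3.6 and Proposition 3.3, a.s. $c(x,F)=\infty$ for every $x$. So adding any one edge to $F$ produces a configuration in $\mathcal U$. The coupling gives $\mathbf P^H(\mathcal U)=1$, and stochastic domination gives $\mathsf{FSF}(\mathcal U)=1$. ∎

The hypothesis is exact for the bridge construction used by Cao, Li, and Yu. Take any transient network $G_0$ with $\mathsf{FSF}=\mathsf{WSF}$, and join two copies by an edge $e$. The free forest of the result is obtained by conditioning its wired forest on $e\notin F$ and then adding $e$. The two measures are therefore singular iff $p_e=0$ a.s. on $\{e\notin F\}$. By Theorem 1.4 and Lemma 3.6, this holds iff the trace of the walk on $G_0$ has infinite capacity a.s.

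## References

Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (2001). Uniform spanning forests. *Ann. Probab.* **29**, 1–65.

Cairoli, R. (1970). Une inégalité pour martingales à indices multiples et ses applications. *Séminaire de Probabilités IV*, Lecture Notes in Math. **124**, 1–27.

Cao, S., Li, X., and Yu, Y. (2026). Mutual absolute continuity of free and wired uniform spanning forests. arXiv:2612.10592.

Durrett, R. (2019). *Probability: Theory and Examples*, fifth edition. Cambridge University Press.

Fan, A.H. (1990). Sur quelques processus de naissance et de mort. *C. R. Acad. Sci. Paris Sér. I* **310**, 441–444.

Heicklen, D. and Lyons, R. (2003). Change intolerance in spanning forests. *J. Theoret. Probab.* **16**, 47–58.

Hutchcroft, T. (2016). Wired cycle-breaking dynamics for uniform spanning forests. *Ann. Probab.* **44**, 3879–3892.

Hutchcroft, T. (2018). Interlacements and the wired uniform spanning forest. *Ann. Probab.* **46**, 1170–1200.

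Hutchcroft, T. and Sousi, P. (2023). Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. *Comm. Math. Phys.* **401**, 2115–2191.

Kersting, G. (2020). A unifying approach to branching processes in a varying environment. *J. Appl. Probab.* **57**, 196–220.

Lyons, R. (1992). Random walks, capacity and percolation on trees. *Ann. Probab.* **20**, 2043–2088.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98**, 167–212.

Lyons, R., Morris, B.J., and Schramm, O. (2008). Ends in uniform spanning forests. *Electron. J. Probab.* **13**, 1702–1725.

Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks*. Cambridge University Press.

Lyons, R., Peres, Y., and Schramm, O. (2003). Markov chain intersections and the loop-erased walk. *Ann. Inst. H. Poincaré Probab. Statist.* **39**, 779–791.

Morris, B. (2003). The components of the wired spanning forest are recurrent. *Probab. Theory Related Fields* **125**, 259–265.

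Pemantle, R. (1991). Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* **19**, 1559–1574.

Shmalo (2026). Preprint, cited as described in Cao, Li, and Yu (2026).

Timár, Á. (2018). Indistinguishability of the components of random spanning forests. *Ann. Probab.* **46**, 2221–2242.
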